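\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\ham}{\mathrm{H}}
\newcommand{\cyc}{\mathrm{C}}
\newcommand{\symdif}{\bigtriangleup}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\la}{La}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}
\newtheorem{problem}[lem]{Problem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{On lamplighter graphs over trees and Hamming cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Baudier, Motakis, Schlumprecht and Zs\'ak showed that the
  lamplighter graph over any tree embeds into a Hamming cube with
  distortion at most~$6$. We give a short proof which uses no formula
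  for the lamplighter metric and constructs no travelling salesman
  tour. It consists of two ways of shortening a walk, and it gives
  distortion at most~$2$. We also show that this constant is optimal
  for every tree of infinite diameter, even for embeddings into $L_1$.
\end{abstract}

\maketitle

\section{Introduction}

The word metric of a lamplighter group $\bz_2\wr\Gamma$ encodes the
Travelling Salesman Problem on $\Gamma$, and whether it embeds
bi-Lipschitzly into $L_1$ depends on the geometry of $\Gamma$. Naor and
Peres~\cite{np:08} found such embeddings for cyclic $\Gamma$. For
finitely generated free groups they are provided by the work of
Cornulier, Stalder and Valette~\cite{csv:08,csv:12}. For
$\Gamma=\bz^2$ there is none, as was recently shown by Antonelli,
Caputo, Cavallucci, Nalon, Naor and Wald~\cite{accnnw:26}.

The question makes sense over any connected graph $G$. A vertex of the
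\emph{lamplighter graph} $\la(G)$ is a pair $(A,x)$, where the finite
set $A$ of vertices of $G$ lists the lamps that are on, and $x\in G$
is the position of the lamplighter. Its neighbours are the pairs
$(A,y)$ with $xy$ an edge of $G$, reached by a \emph{step}, and the
pair $(A\symdif\{x\},x)$, reached by a \emph{switch}. The
\emph{Hamming cube} $\ham_I$ consists of the finite subsets of a set
$I$, with the metric $d_{\ham}(P,Q)=\abs{P\symdif Q}$.

Baudier, Motakis, Schlumprecht and Zs\'ak~\cite[Theorem~A]{bmsz:21}
proved the following theorem with the constants $\frac12$ and $3$ in
place of $1$ and $2$. The version below contains theirs.

\begin{mainthm}
  \label{mainthm:A}
  For every non-empty tree $T$ there are a set $I$ and a map
  $f\colon\la(T)\to\ham_I$ satisfying
  \[
  d_{\la(T)}(u,v)\leq d_{\ham}\big(f(u),f(v)\big)\leq
  2\cdot d_{\la(T)}(u,v)\qquad\text{for all }u,v\in\la(T)\ .
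  \]
  The set $I$ is finite when $T$ is finite, and countable when $T$ is
  countable.
\end{mainthm}

The earlier arguments calculate two distances separately and then
compare them. In~\cite{bmsz:21}, the lamplighter metric is reduced to
the Travelling Salesman Problem, that problem is solved on trees by
two inductions, and the solution is compared with an embedding made of
three parts. The closest work to ours is that of Cornulier, Stalder
and Valette. They construct walls in a wreath product~\cite{csv:08},
express the wall distance from $(A,x)$ to $(B,y)$ in terms of the
subtree spanned by $\{x,y\}\cup(A\symdif B)$, and bound the word
metric by touring this subtree~\cite[Sections~4 and~7]{csv:12}.
Although written for free groups, their argument can be adapted to
give Theorem~\ref{mainthm:A}, including the constant~$2$.

We do without the spanned subtree, the tour and the distance formulas.
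Each move of the lamplighter is labelled by the edge he crosses or the
lamp he switches. A geodesic uses a label at most twice, and only if
every walk with the same ends uses it. Both inequalities then follow
from counting the labels of a single geodesic.

It is this verification that we offer as new, and not the map. The
coordinates of our map turn out to be the half-spaces
of~\cite{csv:08}, together with the states of the lamps. Similar
coordinates appear in~\cite{np:08} and~\cite{bmsz:21}. We define them
by deleting a class of edges and recording a connected component, a
device taken from Graham and Winkler~\cite{gw:85}. That a shortest
tour crosses no edge three times is folklore.

Our second result, which we have not seen stated elsewhere, shows that
the constant cannot be improved. For a metric space $M$, let $c_1(M)$
be the infimum of those $D$ for which there is a map $g$ from $M$ into
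some space $L_1(\mu)$ with
$d(u,v)\leq\norm{g(u)-g(v)}\leq D\cdot d(u,v)$ for all $u,v\in M$.

\begin{mainthm}
  \label{mainthm:B}
  If $n\geq 2$ and $G$ is a connected graph of diameter at least
  $n^2$, then
  \[
  c_1\big(\la(G)\big)\geq\frac{2(n-1)^2}{n^2+2}\ .
  \]
  Consequently, $c_1\big(\la(T)\big)=2$ for every tree $T$ of infinite
  diameter.
\end{mainthm}

In particular, $c_1(\bz_2\wr\bz)=2$ for the standard generators. The
proof of Theorem~\ref{mainthm:A} occupies
Sections~\ref{sec:preliminaries} and~\ref{sec:trees} and relies on no
outside result.

\section{Preliminaries on lamplighter graphs}
\label{sec:preliminaries}

Connected graphs carry the shortest path metric, and a \emph{geodesic}
is a shortest walk between its ends. Fix a non-empty tree $T$. Its
vertices and edges will be called \emph{letters}. We label the edges
of $\la(T)$ by letters: a step across the edge $e$ has label $e$, and
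a switch at the vertex $x$ has label $x$.

A \emph{route from $x$ to $y$} is a word $c_1\dots c_n$, possibly
empty, for which there are vertices $x=x_0,x_1,\dots,x_n=y$ of $T$
such that each $c_i$ is either the edge $x_{i-1}x_i$ or the vertex
$x_{i-1}=x_i$. The moves available to the lamplighter depend only on
his position, and a lamp ends up changed precisely when it is switched
an odd number of times. So, identifying a walk with its word of
labels, we have the following description.
\begin{equation}
  \tag{$*$}\label{eq:walks}
  \parbox{0.86\textwidth}{The walks in $\la(T)$ from $(A,x)$ to
    $(B,y)$ are the routes from $x$ to $y$ in which the vertices
    occurring as letters an odd number of times are exactly those of
    $A\symdif B$.}
\end{equation}
Such routes exist because $T$ is connected and $A\symdif B$ is finite.
Thus $\la(T)$ is connected.

\section{Embedding lamplighter graphs over trees}
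\label{sec:trees}

\subsection{The letters of a geodesic}

\begin{lem}
  \label{lem:geodesic}
  Let $w$ be a geodesic in $\la(T)$ from $u=(A,x)$ to $v=(B,y)$, and
  let $c$ be a letter occurring in $w$. Then
  \begin{enumerate}
  \item[(i)] $c$ occurs at most twice in $w$;
  \item[(ii)] $c$ occurs in every walk from $u$ to $v$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (i) Otherwise, display the first three occurrences of $c$ by writing
  \[
  w=\alpha\,c\,\beta\,c\,\gamma\,c\,\delta\ .
  \]
  Say the first of them takes the lamplighter from $a$ to $b$. Then
  $\beta$ is a route from $b$ to $b$, and $\gamma$ is a route from $a$
  to $a$. Indeed, either $c$ is the vertex $a=b$, or $c$ is an edge
  whose removal disconnects $a$ from $b$. Hence
  \[
  \alpha\,\gamma\,c\,\beta\,\delta
  \]
  is a route from $x$ to $y$. It has the letters of $w$ less two
  copies of $c$, so by~\eqref{eq:walks} it is a shorter walk from $u$
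  to $v$, a contradiction.

  (ii) Suppose that some walk from $u$ to $v$ avoids the letter $c$.
  If $c$ is a vertex, then $c\notin A\symdif B$, and we erase every
  $c$ from $w$. If $c$ is an edge, then the component $S$ of $x$ in
  $T-c$ contains $y$ and $A\symdif B$, and we erase from $w$ every
  excursion $c\dots c$ out of $S$; each of these begins and ends at
  the endvertex of $c$ in $S$. In both cases a route from $x$ to $y$
  remains. Every vertex keeps all its occurrences, or else lies
  outside $A\symdif B$ and keeps none. So~\eqref{eq:walks} again gives
  a shorter walk from $u$ to $v$.
\end{proof}

\subsection{The embedding}

\begin{proof}[Proof of Theorem~\ref{mainthm:A}]
  For a letter $c$ and $u\in\la(T)$, let $[u]_c$ be the component of
  $u$ in the graph obtained from $\la(T)$ by deleting the edges
  labelled $c$. Put
  \[
  \Phi(u)=\big\{(c,[u]_c):\,c\text{ is a letter}\big\}
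  \qquad\text{and}\qquad I=\bigcup_{u\in\la(T)}\Phi(u)\ .
  \]
  If $T$ is finite or countable, then so is $\la(T)$, and hence so is
  $I$.

  Let $w$ be a geodesic from $u$ to $v$, and let $N$ be the number of
  distinct letters in $w$. If $c$ does not occur in $w$, then
  $[u]_c=[v]_c$. If it does, then $[u]_c\neq[v]_c$ by
  Lemma~\ref{lem:geodesic}(ii). Therefore
  $\abs{\Phi(u)\symdif\Phi(v)}=2N$. By Lemma~\ref{lem:geodesic}(i),
  the length of $w$ is between $N$ and $2N$, and so
  \[
  d_{\la(T)}(u,v)\leq\abs{\Phi(u)\symdif\Phi(v)}\leq
  2\cdot d_{\la(T)}(u,v)\ .
  \]
  Now fix $u_0\in\la(T)$ and set $f(u)=\Phi(u)\symdif\Phi(u_0)$. This
  is a finite subset of $I$ by the last inequality, and
  $f(u)\symdif f(v)=\Phi(u)\symdif\Phi(v)$.
\end{proof}

\begin{rem}
  The proof never needs to know what the sets $[u]_c$ are. For
  comparison with earlier work, let $u=(A,x)$. If $c$ is a vertex,
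  then $[u]_c$ records whether $c\in A$. If $c$ is an edge and $S$ is
  the component of $x$ in $T-c$, then
  $[u]_c=\{(B,y):\,y\in S,\ B\setminus S=A\setminus S\}$, which is one
  of the half-spaces of~\cite[Section~2]{csv:08}.
\end{rem}

\section{Complete bipartite graphs in lamplighter graphs}

The lower bound comes from an almost isometric, rescaled copy of the
complete bipartite graph $\mathrm{K}_{n,n}$, similar to the two ends
of a tetrahedron in a Diestel--Leader graph~\cite{bw:05}. We test it
against a classical inequality of negative type
(see~\cite[Chapter~6]{dl:97}).

\begin{lem}
  \label{lem:negative-type}
  For $p_1,\dots,p_n,q_1,\dots,q_n\in L_1(\mu)$ we have
  \[
  \sum_{i,j=1}^n\big(\norm{p_i-p_j}+\norm{q_i-q_j}\big)\leq
  2\sum_{i,j=1}^n\norm{p_i-q_j}\ .
  \]
\end{lem}

\begin{proof}
  By integration it is enough to treat real numbers. Since
  $\abs{p-q}=\int\abs{\mathbf{1}_{p>t}-\mathbf{1}_{q>t}}\,dt$, it is
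  even enough to treat numbers in $\{0,1\}$. If $r$ of the $p_i$ and
  $s$ of the $q_i$ equal $1$, then the right-hand side exceeds the
  left by $2(r-s)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm:B}]
  Put $k=n^2$ and choose a geodesic $(z_0,\dots,z_k)$ in $G$. For
  $1\leq i\leq n$ let
  \[
  u_i=\big(\{z_{k-i}\},z_0\big)\qquad\text{and}\qquad
  v_i=\big(\{z_i\},z_k\big)\ .
  \]
  The lamplighter gets from $u_i$ to $v_j$ by following the geodesic
  and making at most two switches, so $d(u_i,v_j)\leq k+2$. To get
  from $u_i$ to $u_j$, where $i\neq j$, he must travel from $z_0$ to
  $z_{k-i}$ and back, so $d(u_i,u_j)\geq 2(k-n)$. By symmetry,
  $d(v_i,v_j)\geq 2(k-n)$.

  Let $g$ and $D$ be as in the definition of $c_1\big(\la(G)\big)$.
  Lemma~\ref{lem:negative-type}, applied to $p_i=g(u_i)$ and
  $q_i=g(v_i)$, gives $4n(n-1)(k-n)\leq 2n^2D(k+2)$, which is the
  asserted bound. For a tree of infinite diameter, let $n\to\infty$
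  and use Theorem~\ref{mainthm:A}, noting that $\ham_I$ is isometric
  to a subset of $\ell_1(I)$.
\end{proof}

\section{Conclusions}

The argument also covers weighted trees. Give each letter $c$ a weight
$\omega(c)\geq 0$, and let $d_\omega(u,v)$ be the infimum of the total
weights of the walks from $u$ to $v$. If $W$ is the sum of the weights
of the distinct letters in an unweighted geodesic from $u$ to $v$,
then Lemma~\ref{lem:geodesic} gives $W\leq d_\omega(u,v)\leq 2W$. View
$f(u)$ as an element of $\ell_1(I)$, and multiply each coordinate
$(c,K)$ by $\omega(c)$. The images of $u$ and $v$ are then at distance
$2W$, so the distortion is still at most~$2$.

Taking weight zero on the vertices, we may therefore replace $6$ by
$2$ in the embedding of travelling salesman semi-metrics over weighted
trees from~\cite[Section~3]{bmsz:22}. The main theorem of that paper
then gives distortion $2D$, instead of $6D$, for the lamplighter
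metric over a finite metric space that admits a stochastic
$D$-embedding into dominating tree metrics. For the $k$-cycle $\cyc_k$
one can take $D=2$, by Karp's device of deleting a random edge
(see~\cite{bmsz:22}). With Theorem~\ref{mainthm:B}, this places the
following quantity between $2$ and $4$.

\begin{problem}
  What is the value of $\sup_{k\geq 3}c_1\big(\la(\cyc_k)\big)$?
\end{problem}

\end{document}
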